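\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\MK}{\mathcal M^{\rm KSBA}}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tB}{\widetilde B}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Aut}{Aut}
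\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}

\title[On the index two boundary divisors]{On the index two boundary
divisors for Horikawa surfaces with $K^2=2p_g-3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ciliberto and Pardini proved that, for $p_g\ge 15$, the stable surfaces with
$K^2=2p_g-3$ having a single non canonical point, of type
$\frac1{4\delta}(1,2\delta-1)$, form a divisor in the closure of the Gieseker
moduli space, and they found its irreducible components. We give a short proof
of their theorem. Each of these surfaces is a flat double cover of a conic
bundle with one orbifold point, and one lemma on the branch curve controls
both its obstructions and its number of moduli. The argument needs no
generality assumption, so it also shows that the moduli stack and the divisor
are smooth at every such surface.
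\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Gieseker's moduli space $\cM_{a,b}$ of canonical models with $K^2=a$ and
$\chi=b$ (\cite{Gie}) is an open subset of the projective moduli space
$\MK_{a,b}$ of stable surfaces (\cite{KSB}, \cite{Kol}). A first step towards
understanding its closure is to find divisors in the boundary. Surfaces with a
point of type $\frac14(1,1)$ are natural candidates, because the
$\Q$--Gorenstein deformations of this singularity depend on one parameter. The
difficulty is that a local smoothing need not extend to the whole surface.

The question has been studied above all for Horikawa surfaces, those with
$K^2=2p_g-4$ or $K^2=2p_g-3$ (\cite{Ho1}, \cite{Ho2}). For degenerations on
the first of these lines see \cite{RR}, \cite{MNU} and \cite{AEHK}. On the
second line, divisors of surfaces with a $\frac14(1,1)$ point are described in
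\cite{Ra} for $p_g=4$, in \cite{FPRR} for $p_g=2$, and by Ciliberto and
Pardini in \cite{CP} for all $p_g\ge15$. This note gives a simpler proof of
the main theorem of \cite{CP}.

Fix $n\ge 14$ and write $\cM:=\cM_{2n-1,n+2}$ and $\MK:=\MK_{2n-1,n+2}$. Let
$\cD_n\subset\MK$ be the set of surfaces with $p_g=n+1$ that have exactly one
non canonical point, this point being of type $\frac1{4\delta}(1,2\delta-1)$
for some $\delta\ge1$. A bar denotes closure in $\MK$.

\begin{thmA}[Ciliberto--Pardini]
For every $n\ge14$ the following hold.
\begin{enumerate}
\item $\ol\cD_n$ lies in $\ol\cM$, where it is a reduced and generically
Cartier divisor. The space $\MK$ is smooth at its general points.
\item $\ol\cD_n$ has one irreducible component if $n\equiv2,3 \pmod 4$ and two
if $n\equiv 0,1\pmod 4$. If $n\equiv0\pmod 4$, the divisor that it cuts on
each of the two irreducible components of $\ol\cM$ is irreducible.
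\item The non canonical point of the general surface of each component of
$\ol\cD_n$ is of type $\frac14(1,1)$.
\end{enumerate}
\end{thmA}

As in \cite{CP}, the last sentence of (ii) means that each component of
$\ol\cM$ contains exactly one component of $\ol\cD_n$. We deduce Theorem A
from the following local statement. It strengthens \cite[Thm.~7.1]{CP}, which
concerns the general surfaces of the strata of a stratification of $\cD_n$.

\begin{thmB}
For every $[X]\in\cD_n$, the base of the universal $\Q$--Gorenstein
deformation of $X$ is smooth. The surfaces of $\cD_n$ form a smooth
hypersurface in it, and all the other fibres are canonical models.
\end{thmB}

The proof starts from a single model for all the surfaces of $\cD_n$
(\S\ref{sec:covers}). They carry a genus $2$ fibration, which over an affine
line with coordinate $t$ has equations
\[
ty=q(x_0,x_1),\qquad w^2=ay^3+g_2y^2+g_4y+g_6
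\]
in $\A^1\times\pp(1,1,2,3)$, with $a=0$. Here $q$ and the $g_i$ are forms in
$x_0,x_1$ of degrees $2$ and $i$. The first equation defines a conic bundle
with a node at $t=x_0=x_1=0$. If the node is treated as an orbifold point, the
second equation defines a flat double cover, and the deformations of the
surface can be read off from the normal bundle of the branch curve, however
singular that curve is. Only one component of the curve, the negative section,
can contribute to $H^1$ of the normal bundle (Lemma \ref{lem:key}). This is
the main point in the proof of Theorem B (\S\ref{sec:local}), and it also
gives the dimension formula from which we count the components
(\S\ref{sec:components}). In this way we avoid four steps of \cite{CP}: the
classification of the exceptional chains by the singularities of the branch
curve, their contraction in families, the determination of the base loci for
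all the strata, and the computation of the cohomology of logarithmic tangent
sheaves.

Several ideas are kept from \cite{CP}: applying Horikawa's classification to
the minimal resolution, using the nodal quotient surface and moving the branch
curve off the node, splitting the deformation theory by the canonical
involution, and recognizing the components by their dimension. Describing a
genus $2$ fibration as a double cover of a conic bundle is the method of
Catanese and Pignatelli \cite{CaPi}, who build on work of Horikawa and Reid.
Branch curves through a node produce the same singularities for $p_g=2$ in
\cite{FPRR}. The exact sequence \eqref{eq:long} is standard for double covers
(cf.\ \cite{Ma}). No result proved in \cite{CP} is assumed.

\smallskip
\noindent{\bf Notation and conventions.}
The ground field is $\C$ and $n\ge14$ throughout. On the ruled surface $\F_d$
we write $F$ for a fibre, $D$ for a section with $D^2=-d$, and $D_0$ for the
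nef class $D+dF$. Automorphisms of $\F_0$ are required to preserve the ruling.
Line bundles are written additively, and a class on $\F_d$ keeps its name when
it is pulled back to a blow-up.

\section{T--singularities and Horikawa surfaces}\label{sec:prelim}

This section lists the results that we take from the literature.

\subsection{T--singularities of index two}\label{ssec:T}
See \cite[\S3]{KSB} and \cite[\S3]{Ha}. The singularity
$\frac1{4\delta}(1,2\delta-1)$ is the quotient of its index one cover
$w^2=x_0^2+x_1^{2\delta}$ by the sign change of all three coordinates. Its
versal $\Q$--Gorenstein deformation is the quotient of
\begin{equation}\label{eq:versal}
w^2=x_0^2+x_1^{2\delta}+a_{\delta-1}x_1^{2\delta-2}+\dots+a_1x_1^2+a_0 .
\end{equation}
The fibres with $a_0\neq0$ have only Du Val points. Those with $a_0=0$ have
exactly one non canonical point, of type $\frac1{4\delta'}(1,2\delta'-1)$ for
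some $\delta'\le\delta$.

Let $[X]\in\cD_n$, let $P\in X$ be the non canonical point and let
$f\colon S\to X$ be the minimal resolution. The reduced curve $C=f^{-1}(P)$ is
a chain of rational curves with self-intersections $(-4)$ or
$(-3,-2,\dots,-2,-3)$. Adjunction and the rationality of the singularities
give
\begin{equation}\label{eq:res}
f^*K_X=K_S+\tfrac12C,\qquad K_S^2=K_X^2-1=2n-2,\qquad p_g(S)=n+1 .
\end{equation}

\subsection{$\Q$--Gorenstein deformations}\label{ssec:def}
Our orbifolds are Deligne--Mumford stacks with at most one nontrivial
stabilizer, of order $2$. A sheaf on such an orbifold is an ordinary sheaf away
from the special point and an equivariant sheaf on a chart around it. Its
cohomology is that of its sheaf of invariants on the underlying space.

For $[X]\in\cD_n$, let $\cX$ be the orbifold with underlying surface $X$ whose
chart at $P$ is the index one cover. By \cite[Prop.~3.7, Thm.~3.9]{Ha}, the
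$\Q$--Gorenstein deformations of $X$ are the deformations of $\cX$. Since
$\cX$ has isolated hypersurface singularities, their tangent and obstruction
spaces are $\T^1$ and $\T^2$, where
\[
\T^i:=\Ext^i(\Omega_\cX,\OO_\cX).
\]
We write $\Def(X)$ for the base of the universal $\Q$--Gorenstein deformation.
The germ of $\MK$ at $[X]$ is the quotient of $\Def(X)$ by the finite group
$\Aut(X)$.

\subsection{Horikawa's theorems}
We state them only for $n\ge14$.

\begin{thm}[{\cite[Lemma 1.1, Thm.~1.6]{Ho1}}]\label{thm:Ho1}
Let $S$ be a minimal surface of general type with $p_g=n+1$ and $K^2=2n-2$.
Its canonical map is a morphism of degree $2$ onto a surface $\F_d$, embedded
in $\pp^n$ by $H:=D_0+\frac{n-1-d}2F$. Here $n-d$ is odd and $2d\le n+3$.
\end{thm}

\begin{thm}[\cite{Ho2}]\label{thm:Ho2}
The space $\cM$ has pure dimension $7n+19$. It has two irreducible components
if $4$ divides $n$, and one otherwise.
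\end{thm}

\section{The surfaces of $\cD_n$ as double covers of conic bundles}
\label{sec:covers}

\subsection{The conic bundles}\label{ssec:conic}
Call a pair $(\F_d,Z)$ \emph{admissible} if $n-d$ is odd, $2d\le n+3$, and $Z$
is a subscheme of length $2$ of a fibre. Define $H$ as in Theorem
\ref{thm:Ho1}. Choose an affine line $\A^1\subset\pp^1$ with coordinate $t$
such that $Z$ lies over $t=0$, and a basis $x_0,x_1$ of the $\C[t]$--module of
sections of $H$ over $\A^1$. Then $Z=\{t=q(x_0,x_1)=0\}$ for a nonzero
quadratic form $q$ with constant coefficients.

Let $\cP$ be the orbifold $\pp(1,1,2)$, with coordinates $x_0,x_1,y$. Over
$t\ne0$ the hypersurface
\[
\{ty=q(x_0,x_1)\}\subset\A^1\times\cP
\]
coincides with $\F_d$. Gluing it to $\F_d\setminus\{t=0\}$ gives an orbifold
$p\colon\cY\to\pp^1$, with underlying surface $Y$. The orbifold point is
$v=\{t=x_0=x_1=0\}$. The chart $y=1$ around it is the plane with coordinates
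$x_0,x_1$, acted on by $\pm1$. Away from $v$ the surface is smooth, except for
one $A_1$ point when $q$ is a square. The bundles $\OO_\cP(1)$ and $H$ glue to
a line bundle $A$ on $\cY$, and we set
\[
L:=A-K_\cY .
\]
Over $\A^1$ adjunction gives $K_\cY=-2A$ and $L=3A$. So $2A$, $K_\cY$ and $2L$
come from line bundles on $Y$, and $-K_Y$ is $p$--ample.

Let $\Gamma=\{q=0\}\subset\cP$ be the fibre over $t=0$. We have
$H^1(\OO_\cP(k))=0$ for all $k$ and $H^2(\OO_\cP(k))=0$ for $k\ge-3$, hence
\begin{equation}\label{eq:fibre}
H^0(\OO_\Gamma(1))=\langle x_0,x_1\rangle,\qquad
H^1(\OO_\Gamma(k))=0\quad\text{for }k\ge-1 .
\end{equation}
Thus $A$ has the same direct images as $H$:
\begin{equation}\label{eq:push}
p_*A=\OO_{\pp^1}\big(\tfrac{n-1+d}2\big)\oplus
\OO_{\pp^1}\big(\tfrac{n-1-d}2\big),\qquad R^1p_*A=0 .
\end{equation}

For intersection numbers we use the blow-up $\varepsilon\colon\tY\to\F_d$ of
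the ideal $(t,q)$ of $Z$, with exceptional Cartier divisor $E$. One of its two
charts is $ty=q$ with $v$ removed. The other, $t=uq$, is the minimal
resolution of $\A^2/\pm1$. So there is a morphism $\rho\colon\tY\to Y$ that
resolves $v$ and is an isomorphism elsewhere. Its exceptional $(-2)$--curve
$R\sim F-E$ is the strict transform of the fibre through $Z$. In particular
$Y$ depends only on $(\F_d,Z)$. The monomials $x_ix_j$ generate the maximal
ideal $\mathfrak m_v\subset\OO_Y$, so
\begin{equation}\label{eq:classes}
\begin{gathered}
\rho^*(2A)=2H+R,\qquad -\rho^*K_Y=-K_{\tY}=2D+(d+1)F+R,\\
\Lambda:=\rho^*(2L)-R=6D+(n+3+3d)F-2E .
\end{gathered}
\end{equation}
The class $2H+R$ has square $4n-2$. It is positive on every irreducible curve
other than $R$, since the curves contracted by $\varepsilon$ meet $R$. Hence
$A$ is ample and $2A^2=2n-1$.

\subsection{The double covers}
A curve $B=\{g=0\}\in|2L|$ defines a flat double cover
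$\pi\colon\cX_B=\{w^2=g\}\to\cY$ inside the total space of $L$. Let $X_B$ be
its underlying surface. Let $U\subset|2L|$ be the open set of curves for which
the charts of $\cX_B$ have at most Du Val singularities.

\begin{prop}\label{prop:covers}
For each admissible pair, $B\mapsto[X_B]$ is a morphism $U\to\MK$, and the
canonical image of $X_B$ is $\F_d$. Moreover:
\begin{enumerate}
\item if $v\notin B$, then $[X_B]\in\cM$;
\item if $v\in B$, then $[X_B]\in\cD_n$, and the curve
$\tB:=\rho^*B-R\in|\Lambda|$ is reduced and does not contain $R$;
\item every surface of $\cD_n$ arises as in {\rm(ii)}, and it determines
$(\F_d,Z,B)$ up to isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
In the chart at $v$ the function $g(x_0,x_1)$ is even, and the group changes
the signs of $x_0,x_1,w$. If $g(0)\ne0$, it acts freely on $\{w^2=g\}$, so
$X_B$ has only Du Val points. If $g(0)=0$, the quadratic part $g_2$ of $g$ is
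nonzero, because the branch curve of a Du Val point has multiplicity at most
$3$. The equivariant splitting lemma then puts $g$ in the form
$x_0^2+x_1^{2\delta}$. So $X_B$ has a point of type
$\frac1{4\delta}(1,2\delta-1)$, and $\cX_B$ is the orbifold of
\S\ref{ssec:def}. In this case $g$ vanishes to order one along $R$, so $\tB$
is the strict transform of the reduced curve $B$. It cuts $\{g_2=0\}$ on $R$.

In both cases $K_{\cX_B}=\pi^*A$ and $\pi_*K_{\cX_B}=K_\cY\oplus A$. So $X_B$
is stable, with $K^2=2n-1$, $p_g=n+1$ and $\chi=n+2$ by \eqref{eq:push}. As
$g$ varies, the equation $w^2=g$ defines a $\Q$--Gorenstein family, which
gives the morphism. This proves (i) and (ii). The canonical map of $X_B$ is
the composition $X_B\to Y\dashrightarrow\F_d$. It contracts the fibre $t=0$
onto the support of $Z$, and it contracts no other curve. Hence $X_B$
determines $\F_d$ and $Z$, and then $Y$, $\pi$ and $B$.

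It remains to show that each $[X]\in\cD_n$ is of the form $[X_B]$. We use the
notation of \S\ref{ssec:T}.

\smallskip
\noindent\emph{Step 1: the fibration.}
By \eqref{eq:res}, $S$ is of general type. Write $K_S=M+\Delta$, where $M$ is
the pull-back of the canonical class of the minimal model and $\Delta\ge0$ is
exceptional. Suppose $\Delta\ne0$. Then $M^2\ge K_S^2+1=K_X^2$. But $\Delta$
contains a $(-1)$--curve, which $f$ does not contract, so
\[
K_X^2-M^2=(f^*K_X+M)\cdot(\Delta+\tfrac12C)>0 .
\]
Hence $S$ is minimal, and Theorem \ref{thm:Ho1} gives
$\varphi\colon S\to\F_d$ with $K_S=\varphi^*H$. An irreducible curve of $\F_d$
other than a fibre has $H$--degree at least
$\frac{n-1-d}2\ge\frac{n-5}4>2$. Since $K_S\cdot C=2$ and $C$ is connected,
$C$ lies in a fibre of $S\to\pp^1$, say over $t=0$. The $(-2)$--curves are
contracted by $\varphi$. So the fibration descends to $X$, and $\varphi$
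descends to $X\setminus\{P\}$.

\smallskip
\noindent\emph{Step 2: the map to a conic bundle.}
Choose $x_0,x_1$ as in \S\ref{ssec:conic} and regard them as sections of
$K_\cX$ over $\A^1$. They generate $K_\cX$ away from $P$, and they vanish at
$P$ because the stabilizer acts by $-1$ on the fibre of $K_\cX$. The bundle
$f^*(2K_X)=2K_S+C$ is trivial on $C$, and $H^1(2K_S)=0$. So there is
$y\in H^0(2K_X)$ with $y(P)\ne0$.

As $t$ vanishes on $C$, the product $ty$ is a regular section of $2K_S$ over
$\A^1$. The general fibre has genus $2$, so its bicanonical sections are the
quadratic forms in $x_0,x_1$. Thus $ty=Q(x_0,x_1)$ for a quadratic form $Q$
over $\C(t)$. Its coefficients lie in $\C[t]$, because $\varphi^*Q$ is regular
over $\A^1$ and $\varphi$ is surjective. Write $Q=q+tQ'$, where $q$ has
constant coefficients, and replace $y$ by $y-Q'$. Then $ty=q$. We still have
$y(P)\neq0$, so $q\ne0$.

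Let $\cY$ be the conic bundle defined by $q$. The sections $x_0,x_1,y$ have no
common zero, so they extend $\varphi|_{t\ne0}$ to a morphism
$\pi\colon\cX\to\cY$ with $\pi^*A=K_\cX$. It sends $P$ to $v$ and identifies
their stabilizers. It has degree $2$, and it is finite because $K_X$ is ample.

\smallskip
\noindent\emph{Step 3: flatness.}
Since $\cX$ and $\cY$ are normal, $\pi$ is the quotient by an involution.
Write $\pi_*\OO_\cX=\OO_\cY\oplus\cF$ with $\cF$ anti-invariant, so that
$\pi_*K_\cX=A\oplus(A\otimes\cF)$. The summand $A$ is generically generated by
global $2$--forms, and these are anti-invariant because $Y$ is rational.
Therefore $A\otimes\cF$ is the sheaf of invariant $2$--forms, which is
$K_\cY$. So $\cF=\OO_\cY(-L)$, and $\cX=\cX_B$ for some $B\in U$. By (i),
$v\in B$.
\end{proof}

\subsection{The normal bundle of the branch curve}
Let $D'\subset\tY$ be the strict transform of $D$.

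\begin{lem}\label{lem:key}
Let $\tB\in|\Lambda|$ be a reduced curve that does not contain $R$. If
$D'\not\subset\tB$, then $H^1(\OO_{\tB}(\tB))=0$. If $D'\subset\tB$, then
restriction gives an isomorphism $H^1(\OO_{\tB}(\tB))\to H^1(\OO_{D'}(\tB))$.
\end{lem}

\begin{proof}
Let $B_1$ be the union of the components of $\tB$ other than $D'$. The class
$-K_{\tY}$ is positive on each of them. For a vertical component this holds
because $-K_Y$ is $p$--ample, and for a horizontal one it follows from
$-K_{\tY}=2D+(d+1)F+R$. Since $B_1$ is reduced, we get
\[
H^1(\omega_{B_1}(-K_{\tY}))=H^0(K_{\tY}|_{B_1})^\vee=0 .
\]
By adjunction $\OO_{\tB}(\tB)=\omega_{\tB}(-K_{\tY})$, which settles the first
case. In the second case $\omega_{B_1}$ is the subsheaf of $\omega_{\tB}$ of
sections that vanish on $D'$, and we conclude by the exact sequence
\[
0\to\omega_{B_1}(-K_{\tY})\to\OO_{\tB}(\tB)\to\OO_{D'}(\tB)\to0 .\qedhere
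\]
\end{proof}

\section{The moduli space at an arbitrary point of $\cD_n$}\label{sec:local}

Fix $[X]\in\cD_n$ and write it as in Proposition \ref{prop:covers}, with
double cover $\pi\colon\cX\to\cY$, involution $\iota$ and branch curve
$B=\{g=0\}$.

\subsection{Reduction to the conic bundle}
On $Y$ consider the tangent sheaf $T_Y$, the sheaf $N:=\OO_B(B)$ and its
subsheaf $N_0:=\mathfrak m_vN$. A vector field near $v$ is an invariant vector
field on the chart, so it vanishes at the origin. Hence
$\theta\mapsto\theta(g)|_B$ defines a map
\[
\mu\colon T_Y\to N_0\subset N .
\]
Theorem B follows from the next proposition, which is proved in
\S\ref{ssec:vanishing}.

\begin{prop}\label{prop:vanishing}
With this notation:
\begin{enumerate}
\item $\Ext^1(\Omega_\cY,\OO_\cY(-L))=0$;
\item $\Ext^2(\Omega_\cY,\OO_\cY)=0$;
\item $\mu$ induces a surjection $H^1(T_Y)\to H^1(N_0)$.
\end{enumerate}
\end{prop}

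\begin{proof}[Proof of Theorem B]
The equation $w^2=g$ gives exact sequences
\begin{gather*}
0\to\pi^*\OO_\cY(-2L)\xrightarrow{\,2w\,}\pi^*\OO_\cY(-L)
\to\Omega_{\cX/\cY}\to0,\\
0\to\pi^*\Omega_\cY\to\Omega_\cX\to\Omega_{\cX/\cY}\to0 .
\end{gather*}
The first shows that $\Ext^i(\Omega_{\cX/\cY},\OO_\cX)=H^{i-1}(N)$, with
trivial action of $\iota$. Since $\pi$ is finite and flat, the second then
gives equivariant exact sequences
\begin{equation}\label{eq:long}
H^{i-1}(N)\to\T^i\to\Ext^i(\Omega_\cY,\OO_\cY)\oplus
\Ext^i(\Omega_\cY,\OO_\cY(-L))\to H^i(N)\to\T^{i+1}.
\end{equation}
The first summand is invariant and the second is anti-invariant. On the
subspace $H^1(T_Y)\subset\Ext^1(\Omega_\cY,\OO_\cY)$ the map to $H^1(N)$ is
induced by $\mu$, up to sign. It is surjective by (iii), because $N/N_0$ is
supported at $v$. So (i) and (ii) show that $\iota$ acts by $+1$ on $\T^1$ and
by $-1$ on $\T^2$.

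An involution of a germ that is trivial on the tangent space is the identity.
Hence $\iota$ acts trivially on $\Def(X)$, that is, it extends to every
infinitesimal deformation of $\cX$. All obstruction classes are therefore
invariant, so they vanish, and $\Def(X)$ is smooth.

Now pull back to $\Def(X)$ the parameter $a_0$ of \eqref{eq:versal}. Du Val
points deform to Du Val points, and $p_g$ is constant on $\Def(X)$ because
$h^1(\OO_X)=0$. By \S\ref{ssec:T}, a fibre belongs to $\cD_n$ if $a_0=0$ and
to $\cM$ otherwise. It remains to show that $da_0\ne0$ on $\T^1$.

Cover $Y$ by affine open sets $V_i$, only $V_0$ containing $v$, and take
$h_i\in N(V_i)$ with $h_0(v)\ne0$. The differences $h_i-h_j$ form a cocycle
with values in $N_0$. By (iii), after adding sections of $N_0$ to the $h_i$,
we have $h_i-h_j=\mu(\theta_{ij})$ for a cocycle $\theta$ with values in
$T_Y$. This says that the curves $g+\tau h_i=0$, where $\tau^2=0$, glue to a
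Cartier divisor on the first order deformation of $\cY$ defined by $\theta$.
The line bundle of this divisor has a square root extending $L$, since
$1+\tau c=(1+\tau c/2)^2$. The associated double cover is a first order
deformation of $\cX$ with equation $w^2=g+\tau h_0$ near $P$. As
$h_0(v)\ne0$, the form $da_0$ does not vanish on it.
\end{proof}

\subsection{Proof of Proposition \ref{prop:vanishing}}\label{ssec:vanishing}

(i) Since $K_\cY+L=A$, the group is dual to $H^1(\Omega_\cY\otimes A)$. (This
is Serre duality on $Y$ for the sheaf of invariants of $\Omega_\cY\otimes A$,
which is Cohen--Macaulay at $v$.) Set $\cG:=\Omega_{\cY/\pp^1}\otimes A$ and
consider
\[
0\to A\otimes p^*\OO_{\pp^1}(-2)\to\Omega_\cY\otimes A\to\cG\to0 .
\]
The first term has no $H^1$ by \eqref{eq:push}. On each fibre other than
$\Gamma$ the sheaf $\cG$ is $\OO_{\pp^1}(-1)$, so $p_*\cG$ and $R^1p_*\cG$ are
supported at $t=0$. The top direct image commutes with base change, so to get
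$H^1(\cG)=0$ it suffices to prove $H^1(\cG|_\Gamma)=0$. Now
$\cG|_\Gamma=\Omega_\Gamma(1)$ is a quotient of $\Omega_\cP(1)|_\Gamma$, and
the latter has no $H^1$ by \eqref{eq:fibre} and the Euler sequence
\[
0\to\Omega_\cP(1)|_\Gamma\to\OO_\Gamma^{\oplus2}\oplus\OO_\Gamma(-1)
\xrightarrow{(x_0,\,x_1,\,2y)}\OO_\Gamma(1)\to0 .
\]

For the other two parts we use the following remark. If a coherent sheaf $\cF$
on $Y$ has no $H^1$ on the general fibre of $p$, then $R^1p_*\cF$ has finite
support, and so $H^2(\cF)=H^1(R^1p_*\cF)=0$.

\smallskip
(ii) The remark gives $H^2(T_Y)=0$. The singularities of $\cY$ are isolated
hypersurface singularities, so $\mathcal Ext^1(\Omega_\cY,\OO_\cY)$ has finite
support and $\mathcal Ext^2(\Omega_\cY,\OO_\cY)=0$. The claim follows from the
local-to-global spectral sequence.

\smallskip
(iii) Push forward $0\to\OO_{\tY}\to\OO_{\tY}(\tB)\to\OO_{\tB}(\tB)\to0$ by
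$\rho$. Since $\rho_*\OO_{\tY}(\tB)=\mathfrak m_v\OO_Y(B)$ and
$R^1\rho_*\OO_{\tY}=0$, we obtain $N_0=\rho_*\OO_{\tB}(\tB)$. The map
$\rho|_{\tB}$ is finite. So by Lemma \ref{lem:key} we may assume
$D'\subset\tB$, and we have to show that the composition
\[
\mu'\colon T_Y\xrightarrow{\ \mu\ }N_0\to\rho_*\OO_{D'}(\tB)
\]
is surjective on $H^1$. As $B$ is reduced, at a general point of $D'$ the map
$\mu'$ is the projection onto the normal bundle of $D'$. Hence its cokernel
has finite support, and its kernel restricts on a general fibre to an
extension of $\OO_{\pp^1}$ by $\OO_{\pp^1}(1)$. Thus
$H^1(\operatorname{coker}\mu')=0$ and, by the remark, $H^2(\ker\mu')=0$. The
surjectivity follows.\qed

\section{The irreducible components of $\cD_n$}\label{sec:components}

We attach two integers $e,s\in\{0,1\}$ to an admissible pair: $e=1$ if and
only if $Z$ meets $D$, and $s=1$ if and only if $Z$ is not reduced. When $d=0$
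we choose $D$ through a point of $Z$, so that $e=1$. Let $\cD(d,e,s)$ be the
set of surfaces of $\cD_n$ whose pair has these invariants. By Proposition
\ref{prop:covers}, these finitely many \emph{strata} form a partition of
$\cD_n$.

\begin{prop}\label{prop:strata}
\leavevmode
\begin{enumerate}
\item If $\cD(d,e,s)$ is not empty, then $2d+e\le n+3$, and $\cD(d,e,s)$ is an
irreducible constructible set of dimension
\begin{equation}\label{eq:dim}
7n+18-s-\min\{d+e-1,\ n+3-2d-e\}.
\end{equation}
\item The strata of dimension $7n+18$ are exactly the following:
\begin{itemize}
\item[(a)] $\cD(0,1,0)$ if $n$ is odd, and $\cD(1,0,0)$ if $n$ is even;
\item[(b)] $\cD(2k+1,1,0)$ if $n=4k$;
\item[(c)] $\cD(2k+2,0,0)$ if $n=4k+1$.
\end{itemize}
The general surface of each has a single singular point, of type
$\frac14(1,1)$.
\item In cases {\rm(a)} and {\rm(b)}, $v$ is not a base point of $|2L|$.
\end{enumerate}
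\end{prop}

\subsection{Proof of Proposition \ref{prop:strata}}

(i) Take $X_B$ in the stratum. Since $g(v)=0$, the relation $ty=q$ lets us
write $g$ over $\A^1$ as a polynomial of degree at most $2$ in $y$. So the
equation $t^2g$ of the reduced curve $\varepsilon_*\tB$ lies in $(t,q)^2$, and
this curve is singular at the points of $Z$. If $2d=n+3$, its class is
$D+5D_0$. It is then the disjoint union of $D$ and another curve, which forces
$e=0$. Hence $2d+e\le n+3$ in all cases.

The group $\Aut(\F_d)$ is transitive on the fibres. For $d>0$ it has dimension
$d+5$, and it induces on a fibre all the projectivities that fix the point on
$D$. So the subschemes $Z$ with given $e,s$ form one orbit, of dimension
$3-e-s$. For $d=0$ the group has dimension $6$, and the subschemes with given
$s$ form one orbit, of dimension $3-s$. In both cases
\[
\dim\Aut(\F_d,Z)=d+2+e+s .
\]
By Proposition \ref{prop:covers}, the stratum is the image of an open subset
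of $|\Lambda|$ under a morphism whose fibres are the orbits of
$\Aut(\F_d,Z)$. The stabilizers are finite, because their elements lift to
automorphisms of stable surfaces.

From \eqref{eq:classes} we find
\[
\Lambda^2=12n+28,\qquad -K_{\tY}\cdot\Lambda=2n+14,\qquad
\Lambda\cdot D'=n+3-3d-2e .
\]
Thus $\chi(\OO_{\tB}(\tB))=7n+21$. In both cases of Lemma \ref{lem:key} we
have $h^1(\OO_{\tB}(\tB))=\max\{0,-1-\Lambda\cdot D'\}$, so
\[
\dim|\Lambda|=h^0(\OO_{\tB}(\tB))=7n+21+\max\{0,\,3d+2e-n-4\}.
\]
Subtracting $d+2+e+s$ gives \eqref{eq:dim}.

\smallskip
(ii) Both entries of the minimum in \eqref{eq:dim} are nonnegative. So a
nonempty stratum has dimension $7n+18$ exactly when $s=0$ and either $d+e=1$
or $2d+e=n+3$. Since $n-d$ is odd, the solutions are (a), (b) and (c). We now
show that these strata are not empty.

Here $Z=\{P_1,P_2\}$, the surface $\tY$ is smooth and $E=E_1+E_2$. In case (b)
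let $P_1$ be the point on $D$. The class $G_i:=D_0+F-E_i$ is base point free,
because $D_0+F$ is very ample on $\F_d$. If $d>0$ and $P_i\notin D$, the class
$J_i:=D_0-E_i$ is also base point free, because $|D_0|$ maps $\F_d$ onto a
cone (a plane if $d=1$) by contracting $D$ and nothing else. In the three
cases we have
\begin{align*}
\text{(a)}\quad \Lambda&=2G_1+2G_2+2D_0+(n-1-3d)F,\\
\text{(b)}\quad \Lambda&=D'+(G_1+2J_2+2D_0),\\
\text{(c)}\quad \Lambda&=D'+(2J_1+2J_2+D_0).
\end{align*}
In (b) and (c) the class in parentheses has degree $0$ on $D'$, and
$D'\cdot R\le1$. By Bertini's theorem some, and hence the general,
$\tB\in|\Lambda|$ is smooth and transverse to $R$. For $B=\rho(\tB)$ this
means that $\cX_B$ is smooth away from the point over $v$ and that $g_2$ is
nondegenerate. So $B\in U$, and the only singularity of $X_B$ is of type
$\frac14(1,1)$.

\smallskip
(iii) The class $\rho^*(2L)=\Lambda+R$ equals $3G_1+3G_2+(n-2-3d)F$ in case
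(a) and $D'+2G_1+3J_2$ in case (b). So it has a member that does not contain
$R$.\qed

\subsection{Proof of Theorem A}
By Theorem B, $\cD_n$ is contained in $\ol\cM$ and has pure codimension one in
it. Near $[X]\in\cD_n$, the spaces $\MK$ and $\cD_n$ are the quotients of the
smooth germs $\Def(X)$ and $\{a_0=0\}$ by a finite group. Both are therefore
normal, and in particular reduced. A normal space is smooth in codimension
one, so $\MK$ is smooth at the general points of $\ol\cD_n$, and the divisor
is Cartier there. This proves (i).

By Theorem \ref{thm:Ho2}, $\cD_n$ has pure dimension $7n+18$. The components
of $\ol\cD_n$ are thus the closures of the strata of Proposition
\ref{prop:strata}(ii). This gives (iii) and the number of components in (ii).

Finally let $n=4k$. For the stratum (a) or (b), let $W$ be the closure of the
image of $U\to\MK$. It is irreducible and contains the stratum. By Propositions
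\ref{prop:strata}(iii) and \ref{prop:covers}(i), its general point lies in the
open set $\cM$, which does not meet $\ol\cD_n$. So $\dim W>7n+18$, and $W$ is a
component of $\ol\cM$. The general surface of $W$ has canonical image $\F_1$
in case (a) and $\F_{2k+1}$ in case (b). Hence the two components of
$\ol\cD_n$ lie in different components of $\ol\cM$. By normality, no point of
$\cD_n$ lies on both components of $\ol\cM$. So each of them meets $\cD_n$ in
exactly one irreducible component of $\cD_n$.\qed

\section{Concluding remarks}

\subsection{The strata}
For $d>0$ the surfaces with $e=0$ and with $e=1$ form the sets called
$\cD'_{n,d}$ and $\cD''_{n,d}$ in \cite{CP}. Formula \eqref{eq:dim} with $s=0$
agrees with the dimensions of the nonempty sets in \cite[Table~1]{CP}.

\subsection{Why the conic bundle has to move}
In case (c) we have $(\Lambda+R)\cdot D'=1-d<0$ and $D'\cdot R=1$, so every
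curve of $|2L|$ passes through $v$. These surfaces cannot be smoothed by
moving the branch curve on a fixed $Y$. The cocycle $\theta$ in the proof of
Theorem B supplies the necessary deformation of $Y$.

\subsection{The two components of $\ol\cM$}
For $n\equiv0\pmod4$, the question whether the two components of $\ol\cM$ meet
at a surface with T--singularities is discussed in \cite[\S8.3]{CP}, where the
general points of the strata of $\cD_n$ are ruled out. Theorem B rules out all
the points of $\cD_n$. Like \cite{CP}, we say nothing about the points of
$\ol\cD_n\setminus\cD_n$.

\end{document}
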